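\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

\begin{document}

\title{ZERO ORDER ESTIMATES ALONG ORBITS\\ AND THE DYNAMICAL LANG--SIEGEL PROBLEM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an orbit of an endomorphism of a smooth projective variety over a function field of characteristic zero, and suppose that heights along it grow faster than the ramification of the iterates. We study the order of vanishing of a differential polynomial at the points of the orbit. The coefficients of the polynomial may be solutions of arbitrary algebraic differential equations. We prove that this order is negligible compared with the height for all \'etale endomorphisms, in particular automorphisms, for all rational maps of the line, and for the orbits in $\PP^N$ that pass a finite test modulo a prime. In these cases this solves the dynamical Lang--Siegel problem, in a form which allows differential and transcendental targets. For an arbitrary dense orbit we reduce the estimate to the dynamical Mordell--Lang conjecture. No form of Roth's theorem or of Vojta's conjecture is used.
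\end{abstract}

\section{Introduction}

\subsection{Background}

Let $X$ be a smooth projective variety over a number field or a function field $K$, let $f:X\to X$ be a finite surjective morphism, and let $x_n=f^n(x)$ be the orbit of a point $x\in X(K)$. The proximity of $x_n$ to a subvariety $Z$ at a place $v$ is measured by the local height $\lambda_{Z,v}(x_n)$. Liouville's inequality bounds it by a constant multiple of the height $h(x_n)$. The \emph{dynamical Lang--Siegel problem} (see \cite[Conjecture~21.4]{Survey} and \cite[Question~1.1]{M1}) asks when one has
\begin{equation}\label{LS}
\lambda_{Z,v}(x_n)=o\bigl(h(x_n)\bigr).
\end{equation}
For a hypersurface section $Z$, this implies that the orbit has only finitely many points that are integral with respect to $Z$.

Over a function field the left-hand side of (\ref{LS}) is an order of vanishing, and the question makes sense for many more targets. In the setting introduced by Kolchin \cite{Ko59}, the equations of the target may involve derivatives, and their coefficients may be power series such as $e^{e^t}$ or $\sum t^{m^2}$, which satisfy algebraic differential equations. We treat the problem in this generality. We first recall what is known.

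Silverman \cite{Si} proved (\ref{LS}) on $\PP^1$ over number fields, by applying Roth's theorem to the preimages $f^{-k}(Z)$. For the line over function fields see \cite{CHT} and the references there. In higher dimension, Yasufuku \cite{Ya} and Levin and Yasufuku \cite{LY} obtained results under conjectures of Lang and Vojta. Matsuzawa \cite{M1} found the appropriate condition on the ramification of $f$. Under it he proved (\ref{LS}) for $\dim Z=0$, and for arbitrary $Z$ and generic orbits he deduced (\ref{LS}) from Vojta's conjecture. Without that conjecture he showed, for suitable $Z$, that the exceptional indices have Banach density zero \cite{M2}.

Proofs of Vojta's conjecture \cite{OAI} and of its truncated form over function fields \cite{Pe} were announced in December 2026. Granting the latter, the argument of \cite{M1} should cover the algebraic targets, that is, Corollary~\ref{corLS} below. Our proof is independent of these announcements. It also applies to differential and transcendental targets, which are outside the scope of \cite{M1}.

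For such targets Kolchin \cite{Ko59} proved an inequality of Liouville type. Osgood \cite{Os} and D.~and G.~Chudnovsky \cite{CC} obtained Roth's exponent for solutions of linear equations. These results do not suffice for Silverman's argument, because the preimages under $f$ of a solution of a linear equation need not satisfy linear equations. On abelian varieties, Buium and Voloch \cite{BV} bounded local heights by differential algebra, using the fact that the rational points lie in a differential algebraic group of finite dimension. Nothing of this kind is available for a general orbit.

\subsection{Statement of results}

From now on $\kk$ is an algebraically closed field of characteristic $0$, and $K$ is the function field of a curve over $\kk$. We fix $t\in K\setminus\kk$ and put $\partial=d/dt$. The variety $X\subset\PP^N_K$ is smooth, projective and geometrically irreducible. We write
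\[
h_n=h(x_n),\qquad \alpha=\limsup_{n\to\infty}\,(1+h_n)^{1/n}.
\]
The \emph{multiplicity} of a finite morphism at a geometric point is the length of the local ring of the fibre through that point. Let $Z$ be a non-empty closed subset of $X$, possibly defined over an extension of $K$. We denote by $e_k(Z)$ the largest multiplicity of $f^k$ at a geometric point of $f^{-k}(Z)$, and following \cite{M2} we put
\[
e(Z)=\limsup_{k\to\infty}e_k(Z)^{1/k}.
\]

The next statement is a simplified form of our principal result, Theorem~\ref{main}.

\begin{theorem}\label{simple}
Assume that $e(X)<\alpha$ and that one of the following conditions holds.
\begin{itemize}
\item[(a)] The morphism $f$ is \'etale.
\item[(b)] $X=\PP^1$.
\item[(c)] $X=\PP^N$, and the coefficients of $f$ and the coordinates of $x$ lie in $\ZZ[t]$. Modulo some maximal ideal $(p,t-\tau)$ they define an endomorphism and a point of $\PP^N_{\mathbb F_p}$, and the orbit of this point ends in a cycle along which the endomorphism is \'etale.
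\item[(d)] The orbit of $x$ is Zariski dense and the dynamical Mordell--Lang conjecture is true.
\end{itemize}
Let $v$ be a place of $K$. Let $G$ be a differential polynomial in the affine coordinates of $\PP^N$, whose coefficients lie in the completion $K_v$ and are differentially algebraic over $K$. Then for every $\varepsilon>0$ one has
\[
v\bigl(G(x_n)\bigr)\le\varepsilon\,h_n
\]
for all large $n$ such that $G(x_n)$ is defined and non-zero. If the coefficients of $G$ lie in $K$, the threshold for $n$ does not depend on $v$.
\end{theorem}

In case (a) the inequality $e(X)<\alpha$ just means $\alpha>1$. In case (b) it holds as soon as $h_n$ is unbounded and $f$ has no exceptional point. Some condition of this kind is necessary, as the orbit $x_n=t^{2^n}$ shows. In Theorem~\ref{main} it is replaced by the weaker condition $e(Z)<\alpha$, where $Z$ is the target.

\begin{remark}
Cases (a), (b) and (c) are unconditional. We do not obtain an unconditional statement for every orbit in $\PP^N$ with $N\ge2$, and the threshold for $n$ is not effective.
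\end{remark}

The proof compares two differential varieties: the one swept out by a sequence of counterexamples $x_n$, and the smaller one that they approach. If the second has infinite codimension in the first, we show that its $k$-th preimage satisfies a differential equation of very low degree, and Liouville's inequality gives a contradiction (Proposition~\ref{infinite}). If the codimension is finite, the order of contact appears as a local exponent of a linearized differential system. We carry this system back along the orbit to one fixed point of it, where the exponents are bounded (Proposition~\ref{finite}). Conditions (a)--(d) are needed only for this last step.

\section{Framework, definitions and preliminary lemmas}

\subsection{Places and heights}

Places of $K$ are normalized to have value group $\ZZ$. The height $h(a)$ of $a\in K$ is its number of poles, and $h(y)=-\sum_v\min_iv(y_i)$ for $y\in\PP^N(K)$. One has $|v(a)|\le h(a)$ for $a\ne0$. Since $dt$ has finitely many zeros and poles, there is a constant $c_0$, independent of $v$, such that
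\begin{equation}\label{c0}
v(\partial a)\ge v(a)-c_0\quad(a\in K_v),\qquad h(\partial a)\le2h(a)+c_0\quad(a\in K).
\end{equation}
A \emph{chart} is one of the $N+1$ standard affine charts of $\PP^N$. We denote its coordinates by $Y=(Y_1,\dots,Y_N)$, and by $E\{Y\}$ the ring of differential polynomials over a differential field $E$.

Let $Q\in K\{Y\}$ have order at most $l$ and degree at most $T$. Counting the poles of $Q(y)$ with the help of (\ref{c0}), we get Liouville's inequality
\begin{equation}\label{liou}
v\bigl(Q(y)\bigr)\le C_l\,T\,h(y)+O_Q(1)\qquad\text{if } y\in X(K),\ Q(y)\ne0.
\end{equation}
Here and below $C_l$ denotes a constant that may depend on $l$, but not on $Q$, $T$, $y$ or $v$.

The following lemma is due to Sano \cite{Sa} in the case of number fields.

\begin{lemma}\label{growth}
If $\alpha>1$, then $h_n\asymp n^s\alpha^n$ as $n\to\infty$, for some integer $s\ge0$. In particular $\sum_{i<n}(1+h_i)=O(h_n)$, and $\limsup_n h_{n-k}/h_n\le C\alpha^{-k}$ with $C$ independent of $k$.
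\end{lemma}

\begin{proof}
The N\'eron--Severi group is finitely generated, and endomorphisms of the Picard variety are integral over $\ZZ$. So a monic polynomial $\sum_{i=0}^ra_iT^i\in\ZZ[T]$ annihilates $f^*$ on the Picard group (cf.~\cite{KS}), and $\sum a_ih_{n+i}=O(1)$. This inhomogeneous recurrence has a solution of polynomial growth. Hence $h_n=u_n+O(n^C)$, where $u_n$ solves the homogeneous recurrence.

As $\alpha>1$, the dominant terms of $u_n$ have size $n^s\alpha^n$ for some $s$. Thus $h_n\ll n^s\alpha^n$ and $\max_{0\le i<r}h_{n+i}\gg n^s\alpha^n$. We conclude with the inequality $h_{n+1}\le C(1+h_n)$.
\end{proof}

\begin{lemma}\label{diff}
Let $f$ be \'etale at $y\in X(K)$, and let $Y$, $Y'$ be the coordinates of charts containing $y$ and $f(y)$. In the cotangent space of $X$ at $y$, each of the families $(dY_i)$ and $(f^*dY'_i)$ can be expressed linearly through the other, with coefficients of height at most $C(1+h(y))$. The constant $C$ does not depend on $y$.
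\end{lemma}

\begin{proof}
Both families generate $\Omega_{X/K}$ on the open set where they are defined and $f$ is \'etale. Cover this set by finitely many affine open sets. On each of them the coefficients can be chosen to be regular functions, and the value of a regular function at $y$ has height $O(1+h(y))$.
\end{proof}

\subsection{Notions from differential algebra}

We use two classical facts about a differential field $E$ of characteristic $0$ (see \cite{Ko73}).
\begin{itemize}
\item[(R)] For every prime differential ideal $\mathfrak p\subset E\{Y\}$ there are $P_1,\dots,P_r\in\mathfrak p$ and $H\notin\mathfrak p$ such that each element of $\mathfrak p$, multiplied by a power of $H$, lies in the differential ideal generated by the $P_i$.
\item[(K)] For a finite tuple $y$ in a differential extension of $E$, one has $\trdeg_EE(y,\partial y,\dots,\partial^ly)=a(l+1)+a'$ for all large $l$. The integer $a$ is the differential transcendence degree of $y$. It does not change if $E$ is replaced by a differentially algebraic extension.
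\end{itemize}

Let $J_l$ be the $l$-th prolongation of $X$ (see \cite{Bu}). Over a chart it has the coordinates $Y,\partial Y,\dots,\partial^lY$, and it is defined by the equations of $X$ and their first $l$ derivatives. If $z_1,\dots,z_g$ are \'etale coordinates on an open set $V\subset X$, then over $V$ it is $V\times\mathbb A^{gl}$, with fibre coordinates $\partial^iz_\nu$. So $J_l$ is smooth and quasi-projective.

A point $y$ of $X$ with values in a differential extension of $K$ has a jet $y^{[l]}=(y,\partial y,\dots,\partial^ly)$ in $J_l$. The morphism $f$ induces a morphism $f^{[l]}:J_l\to J_l$ with $f^{[l]}(y^{[l]})=f(y)^{[l]}$, which is \'etale if $f$ is.

The total derivative $\partial$ sends functions on $J_l$ to functions on $J_{l+1}$ and commutes with pull-back by $f$. For $y\in X(K)$ it maps the maximal ideal of $y^{[l]}$ into that of $y^{[l+1]}$, and likewise for their squares. So it induces a map $\nabla$ between the cotangent spaces at these points:
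\begin{equation}\label{nabla}
\nabla(a\,dG)=\partial a\;dG+a\,d(\partial G)\qquad(a\in K).
\end{equation}
The same formula holds after extension of scalars to $K_v$.

\begin{definition}\label{adm}
The orbit of $x$ is \emph{admissible} if
\begin{itemize}
\item[(i)] for every $l$ and every closed subset $W\subset J_l$, the set $\{n: x_n^{[l]}\in W\}$ is the union of a finite set and finitely many infinite arithmetic progressions;
\item[(ii)] $f$ is \'etale at $x_n$ for all large $n$.
\end{itemize}
\end{definition}

\subsection{A linear zero order estimate}

Let $\Omega\subset\Omega'$ be finite-dimensional $K$-vector spaces, and let $\nabla:\Omega\to\Omega'$ be an additive map with $\nabla(a\omega)=\partial a\,\omega+a\nabla\omega$. Fix a basis of $\Omega'$. For $\omega\in K_v\otimes\Omega'$, let $v(\omega)$ be the least valuation of a coordinate of $\omega$.

\begin{proposition}\label{linear}
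For each $c\ge1$ there is a constant $C$, independent of $v$, with the following property. Let $L\ge1$, let $\omega_1,\dots,\omega_c\in K_v\otimes\Omega$, let $A$ be a $c\times c$ matrix over $K_v$, and let $F\in K_v^c\setminus\{0\}$. Put $M=\min_iv(F_i)$ and assume that
\begin{gather}
\partial F=AF,\qquad v(A_{ij})\ge-L,\label{h1}\\
\Bigl|v\Bigl(\sum a_i\omega_i\Bigr)-\min_iv(a_i)\Bigr|\le L\quad\text{for all }a\in K_v^c\setminus\{0\},\label{h2}\\
v\Bigl(\nabla\omega_i-\sum_jA_{ij}\omega_j\Bigr)\ge M-L\quad\text{for all } i.\label{h3}
\end{gather}
Then $M\le CL$.
\end{proposition}

The point is that $C$ does not depend on $A$. Condition (\ref{h1}) alone gives no bound, as one sees from $F=t^M$ and $A=M/t$.

\section{Proof of Proposition~\ref{linear}}

\begin{lemma}\label{expo}
Let $(\mathcal N,\nabla)$ be a finite-dimensional differential module over $K$ with a fixed basis. There is a constant $C$, independent of $v$, with the following property. If $\rho\in K_v$ and if non-zero vectors $b_1,b_2\in K_v\otimes\mathcal N$ satisfy
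\[
v(\nabla b_i-\rho b_i)\ge v(b_i)+C\qquad(i=1,2),
\]
then $|v(b_1)-v(b_2)|\le C$.
\end{lemma}

\begin{proof}
Let $s$ be a uniformizer at $v$, and write $\delta=s\,d/ds=\gamma\partial$. The integer $v(\gamma)$ equals $1$ for all but finitely many $v$. We replace $\nabla$ and $\rho$ by $\gamma\nabla$ and $\gamma\rho$. For all but finitely many $v$, the matrix of $\nabla$ now vanishes modulo $s$.

At each of the remaining places we use the theorem of Turrittin and Levelt \cite[Chapter~3]{PS}. Over some field $\kk((s^{1/r}))$ there is a basis in which the matrix of $\nabla$ is block diagonal, with blocks $q_j\mathrm{Id}+R_j$. Here $q_j\in s^{-1/r}\kk[s^{-1/r}]$ and $R_j$ is a constant matrix. These finitely many changes of basis alter valuations by a bounded amount. At the other places we regard the matrix as one block with $q_j=0$ and $R_j=0$, up to terms of positive valuation.

Let $m_i$ be the valuation of $b_i$ in the new basis. Some block component of $b_i$ has the form $b=\beta s^{m_i}+\cdots$, with a constant vector $\beta\ne0$. If $C$ is large, then
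\[
(\rho-q_j)b=(\delta+R_j)b+\text{terms of valuation}>m_i .
\]
So $\rho-q_j$ has no pole. Its value at $s=0$ is the coefficient $\rho_0$ of $s^0$ in $\rho$, and $R_j\beta=(\rho_0-m_i)\beta$. Hence the rational number $m_1-m_2$ is a difference of two eigenvalues of the matrices $R_j$. Altogether there are only finitely many such differences.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear}]
All implied constants depend only on $\Omega$, $\Omega'$, $\nabla$, the basis and $c$. A fixed $K$-linear map lowers valuations by $O(1)$, uniformly in $v$. By (\ref{c0}) the same is true of $\nabla$. We may assume that $M/L$ is as large as we need.

Put $\Omega_0=\Omega$ and $\Omega_{r+1}=\{\omega\in\Omega_r:\nabla\omega\in\Omega_r\}$. Thus $\Omega_{r+1}$ is the kernel of the $K$-linear map $\psi_r:\Omega_r\to\Omega'/\Omega_r$ induced by $\nabla$. After at most $\dim\Omega$ steps the sequence stops at a differential module $\mathcal T$. Fix $K$-linear projectors $p_r:\Omega_r\to\Omega_{r+1}$.

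Suppose that $\omega_1,\dots,\omega_c$ lie in $K_v\otimes\Omega_r$ and satisfy (\ref{h2}) and (\ref{h3}) with $O(L)$ in place of $L$. By (\ref{h3}), $\psi_r(\omega_i)$ has valuation at least $M-O(L)$. Since $\psi_r$ is injective on $\ker p_r$, we get
\[
v(\omega_i-p_r\omega_i)\ge M-O(L).
\]
As $M/L$ is large, the vectors $p_r\omega_i$ again satisfy (\ref{h2}) and (\ref{h3}) with $O(L)$ in place of $L$. By induction we may assume that all $\omega_i$ lie in $K_v\otimes\mathcal T$.

Let $\mathcal N$ be the exterior algebra of $\mathcal T$, on which $\nabla$ acts as a derivation. Put
\[
b_1=\omega_1\wedge\dots\wedge\omega_c,\qquad
b_2=\sum_{i=1}^c(-1)^{i-1}F_i\;\omega_1\wedge\dots\wedge\widehat{\omega_i}\wedge\dots\wedge\omega_c .
\]
Condition (\ref{h2}) says that the elementary divisors of the matrix of the $\omega_i$ have valuations $O(L)$. The same then holds for its exterior powers. Therefore
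\begin{equation}\label{vb}
v(b_1)=O(L),\qquad v(b_2)=M+O(L).
\end{equation}

Let $\rho$ be the trace of $A$. If we had $\nabla\omega_i=\sum A_{ij}\omega_j$ exactly, then $\nabla b_1=\rho b_1$. We would also have $\nabla b_2=\rho b_2$, because $b_2$ is the contraction of $b_1$ with the linear form $\omega_i\mapsto F_i$, which commutes with differentiation by (\ref{h1}). Taking the errors (\ref{h3}) into account, we find
\[
v(\nabla b_1-\rho b_1)\ge M-O(L),\qquad v(\nabla b_2-\rho b_2)\ge2M-O(L).
\]
So Lemma~\ref{expo} applies, and with (\ref{vb}) it gives $M=O(L)$.
\end{proof}

\section{Transference along the backward orbit}\label{secT}

We pass to a limit by means of an ultrafilter, in the manner of Robinson and Roquette \cite{RR}. Assume that $\alpha>1$. Let $E$ be a differential field and $(v_n)$ a sequence of places, of one of the following two kinds:
\begin{itemize}
\item $E=K$, and the $v_n$ are arbitrary;
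\item $v_n=v$ for all $n$, and $E$ is the field of all elements of $K_v$ that are differentially algebraic over $K$.
\end{itemize}
Let $\UU$ be a non-principal ultrafilter on $\mathbb N$. The words ``almost all $n$'' and the symbol $o(h_n)$ refer to $\UU$ in this section and in the proofs of the next one.

For an element $a=(a_n)$ of the ultrapower $E^*$ of $E$, put
\[
w(a)=\lim_{\UU}\,v_n(a_n)/h_n\in[-\infty,+\infty].
\]
Then $\OO=\{w\ge0\}$ is a valuation ring of $E^*$ containing $E$. By (\ref{c0}), the ring $\OO$, its maximal ideal $\{w>0\}$ and the ideals $I_\mu=\{w\ge\mu\}$, for $0<\mu<\infty$, are stable under $\partial$. So the residue field $\kappa$ of $\OO$ is a differential extension of $E$.

For $k\ge0$, the sequence $(x_{n-k})_n$ defines a point $\xi_k\in X(E^*)$. We choose a chart in which its coordinates lie in $\OO$, and we denote by $\eta_k\in X(\kappa)$ its reduction. Thus $f(\xi_{k+1})=\xi_k$ and $f(\eta_{k+1})=\eta_k$. Let $m_k$ be the multiplicity of $f^k$ at $\eta_k$.

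From (\ref{liou}) and Lemma~\ref{growth} we obtain, for $Q\in K\{Y\}$ of order at most $l$ and degree at most $T$,
\begin{equation}\label{liouw}
Q(\xi_k)\ne0\quad\Longrightarrow\quad w\bigl(Q(\xi_k)\bigr)\le C_l\,T\alpha^{-k}.
\end{equation}

The next lemma goes in the opposite direction. It is a differential version of the distribution relation used in \cite{Si} and \cite{M1}.

\begin{lemma}\label{transfer}
There is $\mu>0$ such that, for all $k\ge0$ and all $Q\in E\{Y\}$,
\[
Q(\eta_k)=0\quad\Longrightarrow\quad w\bigl(Q(\xi_k)\bigr)\ge\mu/m_k .
\]
\end{lemma}

\begin{proof}
Apply (R) to the ideal $\mathfrak p\subset E\{Y\}$ of $\eta_0$. Choose $0<\mu<\infty$ with $w(P_i(\xi_0))\ge\mu$ for all $i$. Since $H(\xi_0)$ is a unit of $\OO$, we have $P(\xi_0)\in I_\mu$ for every $P\in\mathfrak p$. For $P\notin\mathfrak p$, the element $P(\xi_0)$ is a unit. Hence there is a differential $E$-homomorphism
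\[
\sigma:E\langle\eta_0\rangle\to\mathcal A:=\OO/I_\mu,\qquad\sigma(\eta_0)=\xi_0\bmod I_\mu,
\]
which lifts the inclusion into $\kappa$ of the differential field generated by $\eta_0$.

As $f$ is finite, the coordinates of $\eta_k$ generate a finite extension $E'$ of $E\langle\eta_0\rangle$. Every element of the maximal ideal of $\mathcal A$ is nilpotent. So, by Hensel's lemma, $\sigma$ extends to a homomorphism $E'\to\mathcal A$ lifting the inclusion $E'\subset\kappa$. This extension commutes with $\partial$, since the derivations $\sigma\partial$ and $\partial\sigma$ agree on $E\langle\eta_0\rangle$ and $E'$ is separable over that field.

Regard $\mathcal A$ as an $E'$-algebra through $\sigma$. Then $\xi_k\bmod I_\mu$ is an $\mathcal A$-point of the fibre of $f^k$ over $\eta_0$, and it is centred at the $E'$-rational point $\eta_k$. The local ring of the fibre at this point has length $m_k$, so the $m_k$-th power of its maximal ideal is zero. For each coordinate we therefore have
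\[
\bigl(\xi_{k,\nu}-\sigma(\eta_{k,\nu})\bigr)^{m_k}=0\quad\text{in }\mathcal A .
\]
Thus $\xi_k\equiv\sigma(\eta_k)$ modulo the differential ideal $I_{\mu/m_k}$. It follows that $Q(\xi_k)\equiv\sigma(Q(\eta_k))$ modulo the same ideal.
\end{proof}

\begin{remark}\label{trd}
The field $K(\xi_k)$ is finite over $K(\xi_0)$, so $K(\xi_k^{[l]})$ is finite over $K(\xi_0^{[l]})$. Hence the transcendence degree of $\xi_k^{[l]}$, over $K$ or over $E$, does not depend on $k$. The same holds for $\eta_k^{[l]}$.

Moreover, the ultrapower of $K$ is linearly disjoint from $E$ over $K$. So if $\xi_k^{[l]}$ is a generic point of a $K$-variety $W$, then $W_E$ is integral and $\xi_k^{[l]}$ is a generic point of $W_E$.
\end{remark}

\section{The main theorem}

\begin{theorem}\label{main}
Let the orbit of $x$ be admissible, and let $v$ be a place. Let $E$ be either $K$ or the field of elements of $K_v$ that are differentially algebraic over $K$. Fix a chart and $G_1,\dots,G_s\in E\{Y\}$. Let $Z\subset X_E$ be a non-empty closed set containing all points of $X$ in this chart, with values in differential extensions of $E$, at which $G_1,\dots,G_s$ vanish. Assume that
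\[
e(Z)<\alpha .
\]
Then for every $\varepsilon>0$ there is $n_0$ such that
\[
\min_i v\bigl(G_i(x_n)\bigr)\le\varepsilon h_n
\]
whenever $n\ge n_0$, the point $x_n$ has $v$-integral coordinates in the chart, and the $G_i(x_n)$ are not all zero. If $E=K$, then $n_0$ can be chosen independently of $v$.
\end{theorem}

\begin{remark}\label{deduce}
If $e(X)<\alpha$, we may take $Z=X$, and for a single polynomial $G$ the integrality condition can then be dropped. Indeed, suppose that $Y_i(x_n)$ has the least valuation among the coordinates of $x_n$, and that this valuation is negative. Then $x_n$ is $v$-integral in the $i$-th chart. We can write $G=Y_i^rG'$, where $r\ge0$ and $G'$ is a differential polynomial in the coordinates of that chart. So $v(G(x_n))\le v(G'(x_n))$.

Thus Theorem~\ref{simple} follows from Theorem~\ref{main} once we know that the orbit is admissible in cases (a)--(d). This is proved in Section~\ref{secA}.
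\end{remark}

We shall deduce Theorem~\ref{main} from two propositions. In both we keep the notation of Section~\ref{secT} and assume that
\begin{equation}\label{mk}
\limsup_{k\to\infty}m_k^{1/k}<\alpha .
\end{equation}
Let $a$ and $b$ be the differential transcendence degrees of $\xi_0$ and $\eta_0$. By (K) they are the same over $K$ and over $E$. Since $\eta_0^{[l]}$ is a specialization of $\xi_0^{[l]}$, we have $b\le a$.

The first proposition uses an auxiliary differential polynomial, a device which goes back to Kolchin \cite{Ko59} and Osgood \cite{Os}. It does not require the orbit to be admissible.

\begin{proposition}\label{infinite}
One has $a=b$.
\end{proposition}

\begin{proof}
Suppose that $a>b$. Among the coordinates of $\eta_0$, choose a transcendence basis $z=(z_1,\dots,z_r)$ of $K(\eta_0)$ over $K$.

We claim that every coordinate $u$ of $\eta_k$ satisfies an irreducible equation $P(z,u)=0$ over $K$ of degree at most $\Delta=D^{k+1}$, where $D\ge1$ does not depend on $k$. Consider the tuples $(y_0,\dots,y_k)$ in the product of the chosen charts such that $y_0$ lies in the $K$-Zariski closure of $\eta_0$ and $f(y_{i+1})=y_i$. They form an algebraic subset of $\mathbb A^{N(k+1)}$, which has dimension $r$ because $f$ is finite. It is defined by equations of degree at most some $D_0$ independent of $k$. The locus of $(\eta_0,\dots,\eta_k)$ also has dimension $r$, so it is a component of this set. By B\'ezout's inequality its degree is at most $D_0^{N(k+1)}$. Its projection to the coordinates $(z,u)$ is a hypersurface of no larger degree, which proves the claim.

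As $a>b$, some $b+1$ coordinates of $\xi_k$ are differentially independent over $K$. Let $u=(u_0,\dots,u_b)$ be the corresponding coordinates of $\eta_k$. Let $P_\nu(z,u_\nu)=0$ be their equations, and let $S_\nu\ne0$ be the value at $(z,u_\nu)$ of the partial derivative of $P_\nu$ in the last variable.

Differentiating the equation, we see that $S_\nu\,\partial u_\nu$ is a polynomial over $K$ of degree at most $\Delta$ in $(z,u_\nu)$ and at most $1$ in $\partial z$. By induction, $S_\nu^{2i}\,\partial^iu_\nu$ is a polynomial of degree at most $2i\Delta+1$ in $(z,u_\nu)$ and at most $i$ in $\partial z,\dots,\partial^iz$.

Fix a large $l$, so that $\trdeg_KK(\eta_0^{[l]})=b(l+1)+b'$. Consider the monomials of degree at most $T$ in the $(b+1)(l+1)$ quantities $\partial^iu_\nu$, $i\le l$. There are at least $T^{(b+1)(l+1)}/C_l$ of them. After multiplication by $(S_0\cdots S_b)^{2lT}$, each becomes a polynomial of degree at most $T(2lN\Delta+1)$ in $(z,u)$ and at most $lT$ in $\partial z,\dots,\partial^lz$.

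The tuple $(z,u)$ has at most $2N$ entries. The elements $\partial z,\dots,\partial^lz$ do not depend on $k$, and they generate a $K$-algebra of dimension at most $b(l+1)+b'$. So the values of our monomials span a $K$-vector space of dimension at most
\[
C_l\,(T\Delta)^{2N}\,T^{b(l+1)+b'} .
\]
Comparing the two counts, we find a non-zero differential polynomial $Q$ over $K$ in $b+1$ variables, of order at most $l$, with $Q(u)=0$ and of degree
\[
T\le C_l\,\Delta^{\theta},\qquad\theta=\frac{2N}{l+1-b'-2N}.
\]

By the choice of the coordinates, $Q(\xi_k)\ne0$. Lemma~\ref{transfer} and (\ref{liouw}) now give
\[
\mu/m_k\le C_l\,D^{\theta(k+1)}\alpha^{-k}\qquad\text{for all }k .
\]
If $l$ is large enough, $\theta$ is so small that this contradicts (\ref{mk}).
\end{proof}

\begin{proposition}\label{finite}
Let the orbit be admissible. Then every $G\in E\{Y\}$ that vanishes at $\eta_0$ also vanishes at $\xi_0$.
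\end{proposition}

\begin{proof}
Suppose that $G(\eta_0)=0$ and $G(\xi_0)\ne0$. By Proposition~\ref{infinite} and (K), the difference
\[
\trdeg_EE(\xi_0^{[l]})-\trdeg_EE(\eta_0^{[l]})
\]
equals a constant $c$ for all large $l$. The existence of $G$ shows that $c\ge1$. We fix an $l$ from which on this equality holds. By Remark~\ref{trd} it also holds for $\xi_k$ and $\eta_k$.

\medskip\noindent\emph{Step 1: an invariant variety.}
Let $W\subset J_l$ and $W'\subset J_{l+1}$ be the $K$-Zariski closures of $\xi_0^{[l]}$ and $\xi_0^{[l+1]}$. The projection $W'\to W$ is dominant. The derivation $\partial$ maps the ideal of $W$ into that of $W'$, so (\ref{nabla}) descends to the cotangent spaces of $W$ and $W'$. Let $U\subset W'$ be a dense open set on which the projection is smooth and whose image lies in the smooth locus of $W$.

For almost all $n$ we have $x_n^{[l+1]}\in U$. By admissibility there is an arithmetic progression $\mathcal P\in\UU$, of difference $q$ say, such that $x_n^{[l+1]}\in W'$ for all $n\in\mathcal P$. From now on $k$ is a multiple of $q$. Then $\xi_k^{[l+1]}$ lies in $W'$, and by Remark~\ref{trd} it is a generic point of $W'$ and of $W'_E$. Since $f^q(\xi_q)=\xi_0$, the prolongations of $f^q$ map $W$ and $W'$ into themselves.

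Fix $n_1\in\mathcal P$ such that $x_{n_1}^{[l+1]}\in U$ and $f$ is \'etale at $x_n$ for all $n\ge n_1$. Let $\Omega$ and $\Omega'$ be the cotangent spaces of $W$ and $W'$ at the jets of $x_{n_1}$. By smoothness of the projection, $\Omega$ is a subspace of $\Omega'$. We shall apply Proposition~\ref{linear} to $\nabla:\Omega\to\Omega'$. These data do not depend on $k$.

\medskip\noindent\emph{Step 2: a linear system.}
We claim that $\eta_k^{[l+1]}\in U$ for all large $k$. For each chart over which $W'$ is non-empty, fix a polynomial $H$ over $K$ that vanishes on $W'\setminus U$ but not on $W'$. In the chart of $\xi_k$ we have $H(\xi_k)\ne0$. If $H(\eta_k)=0$, then Lemma~\ref{transfer} and (\ref{liouw}) give $\mu/m_k\le C\alpha^{-k}$. By (\ref{mk}) this fails for large $k$, which proves the claim.

Fix such a $k$. Let $B$ and $B'$ be the local rings of $W_E$ and $W'_E$ at the points defined by $\eta_k^{[l]}$ and $\eta_k^{[l+1]}$. Both are regular of dimension $c$. Since the projection is smooth, the quotient of $B'$ by the maximal ideal of $B$ is regular of dimension $0$, that is, a field. Choose polynomials $F_1,\dots,F_c\in E\{Y\}$ that form a regular system of parameters of $B$. They then form one of $B'$ too. As $\partial F_i$ vanishes at $\eta_k$, we get
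\begin{equation}\label{syst}
\partial F_i=\sum_jA_{ij}F_j,\qquad A_{ij}\in B' .
\end{equation}
The variety $W'_E$ is smooth at the point in question, and the characteristic is $0$. So $dF_1,\dots,dF_c$ are part of a basis of $\Omega_{B'/E}$. Hence there are $E$-derivations $\vartheta_i$ of $B'$ with $\vartheta_i(F_j)=\delta_{ij}$.

Write $y=x_{n-k}$ and $v=v_n$. For almost all $n$, the jet of $y$ lies in $U$, the functions and derivations above are defined there, and the $F_i(y)$ are non-zero. The value at $\xi_k$ of an element of $B'$ lies in $\OO$. Therefore
\begin{equation}\label{small}
v\bigl(P(y)\bigr)\ge-o(h_n)\qquad\text{for every fixed }P\in B' .
\end{equation}
Put $M_n=\min_iv(F_i(y))$. By Lemma~\ref{transfer},
\begin{equation}\label{Mlarge}
\lim_\UU M_n/h_n\ge\mu/m_k .
\end{equation}

Let $\Omega'(y)$ be the cotangent space of $W'$ at $y^{[l+1]}$, with scalars extended to $K_v$. We call the differentials $d(\partial^iY_\nu)$, $i\le l+1$, its \emph{standard generators}. By (\ref{small}), the $dF_i$ and $dA_{ij}$ are combinations of the standard generators with coefficients of valuation at least $-o(h_n)$. Evaluating (\ref{syst}) at $y$, and taking its differential there, we obtain
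\begin{equation}\label{systy}
\partial F(y)=A(y)F(y),\qquad
\nabla\,dF_i-\sum_jA_{ij}(y)\,dF_j=\sum_jF_j(y)\,dA_{ij}.
\end{equation}

\medskip\noindent\emph{Step 3: return to $x_{n_1}$.}
For almost all $n$, the morphism $g=f^{\,n-k-n_1}$ is an iterate of $f^q$, and it sends $x_{n_1}$ to $y$. Pull-back by $g$ gives a linear map
\[
\varphi:\Omega'(y)\to K_v\otimes\Omega' .
\]
It sends differentials of functions on $W$ into $K_v\otimes\Omega$, and it is compatible with $\nabla$.

Fix a chart containing $x_{n_1}$, and use it to define the standard generators of $\Omega'$. Apply Lemma~\ref{diff} at the points $x_{n_1},\dots,x_{n-k-1}$ and multiply the resulting matrices. By Lemma~\ref{growth}, the entries of the products have valuation at least $-O(h_{n-k})$. Now apply $\nabla$ up to $l+1$ times in the cotangent spaces of the prolongations of $X$, use (\ref{c0}), and restrict to $W'$. We find that the standard generators of $\Omega'$ and the images under $\varphi$ of those of $\Omega'(y)$ can be expressed through each other with coefficients of valuation at least $-C_1h_{n-k}$. Here $C_1$ depends neither on $k$ nor on $n$.

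In particular $\varphi$ is surjective. It is bijective, because both jets are smooth points of $W'$.

Put $\omega_i=\varphi(dF_i)$. We check the hypotheses of Proposition~\ref{linear} for $\omega_i$, $A(y)$ and $F(y)$, with
\[
L=C_1h_{n-k}+o(h_n).
\]
Conditions (\ref{h1}) and (\ref{h3}), and the inequality $v(\sum a_i\omega_i)\ge\min_i v(a_i)-L$, follow from (\ref{small}) and (\ref{systy}).

For the other half of (\ref{h2}), let $\omega=\sum a_i\omega_i$. Express $\omega$ through the standard generators of $\Omega'$ and apply $\varphi^{-1}$. This writes $\sum a_i\,dF_i$ as a combination of the standard generators of $\Omega'(y)$, with coefficients of valuation at least $v(\omega)-C_1h_{n-k}-O(1)$. Applying $\vartheta_i$ and using (\ref{small}), we get $v(a_i)\ge v(\omega)-L$, as required.

Proposition~\ref{linear} gives $M_n\le CL$, with $C$ independent of $k$ and $n$. By (\ref{Mlarge}) and Lemma~\ref{growth}, we conclude that $\mu/m_k\le C'\alpha^{-k}$ for all large multiples $k$ of $q$. This contradicts (\ref{mk}).
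\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Note that $\alpha>e(Z)\ge1$. If the theorem is false, there are $\varepsilon>0$, an infinite set of indices $n$ and places $v_n$ (all equal to $v$ if $E\ne K$) such that $x_n$ is $v_n$-integral in the given chart and
\[
\varepsilon h_n<\min_iv_n\bigl(G_i(x_n)\bigr)<\infty .
\]
Take a non-principal ultrafilter containing this set, and use the given chart for $\xi_0$. Then all the $G_i$ vanish at $\eta_0$, but they do not all vanish at $\xi_0$. In particular $\eta_0\in Z$, so $m_k\le e_k(Z)$ and (\ref{mk}) holds. This contradicts Proposition~\ref{finite}.
\end{proof}

\section{Applications}\label{secA}

\subsection{\'Etale endomorphisms and dense orbits}

The dynamical Mordell--Lang conjecture concerns an endomorphism of a complex quasi-projective variety. It asserts that the set of times at which an orbit visits a closed subvariety is the union of a finite set and finitely many arithmetic progressions. Bell, Ghioca and Tucker \cite[Theorem~1.3]{BGT} proved it for \'etale endomorphisms.

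The data $J_l$, $f^{[l]}$, $x^{[l]}$ and $W$ are defined over a finitely generated field, which embeds into $\mathbb C$. So the conjecture implies condition (i) of Definition~\ref{adm}, and \emph{every orbit of an \'etale endomorphism is admissible}. This settles case (a) of Theorem~\ref{simple}.

For a Zariski dense orbit, (i) implies (ii). Otherwise the ramification locus would contain $x_n$ for all $n$ in an infinite progression, and the orbit would lie in a finite set together with finitely many images of that locus. This settles case (d).

\subsection{Orbits with an unramified reduction}

\begin{definition}
The orbit \emph{has an unramified reduction} if $X$, $f$ and $x$ are defined over a finitely generated field $K_0$ which embeds into a finite extension $\mathcal K$ of some $\QQ_p$ in such a way that the following holds. The closure of $X$ in $\PP^N$ over the ring of integers $R$ of $\mathcal K$ is smooth, $f$ extends to it, and the reduced orbit ends in a cycle along which the reduction of $f$ is \'etale.
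\end{definition}

\begin{proposition}\label{unram}
An orbit with an unramified reduction is admissible.
\end{proposition}

\begin{proof}
Condition (ii) is clear. For (i) we apply the method of \cite{BGT} to $f^{[l]}$. We use Poonen's theorem \cite{Po}: if $\Phi\in R\langle\zeta_1,\dots,\zeta_r\rangle^r$ is congruent to the identity modulo $p^\gamma$, with $\gamma>1/(p-1)$, then $\Phi^n(\zeta)$ is given by power series in $R\langle\zeta,n\rangle$.

Enlarging $K_0$ and $\mathcal K$, we may assume that $K_0$ is stable under $\partial$ and that $W$ is defined over $K_0$. It suffices to treat each residue class of $n$ modulo a fixed integer, and we may discard finitely many terms. So we may assume that the reduction $\bar x$ of $x$ is fixed by the reduction of $f$.

Among the coordinates of a chart containing $\bar x$, choose $z=(z_1,\dots,z_g)$ that are \'etale at $\bar x$. Let $V\subset X$ be the open set on which they are \'etale coordinates. Let $\pi$ be a uniformizer of $R$, and put $\zeta=(z-z(x))/\pi$. The points of $X(\mathcal K)$ reducing to $\bar x$ are the $\mathcal K$-points of the closed unit polydisc $\mathbb D$ in the coordinates $\zeta$, and $\mathbb D$ lies in $V\cap f^{-1}(V)$. On $\mathbb D$ the map $f$ is given by series in $R\langle\zeta\rangle$ whose reduction is an invertible affine map. The Jacobian matrix $Df$ reduces to a constant invertible matrix.

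By the chain rule, $f^{[l]}$ acts on the fibre coordinates $z^{(i)}=\partial^iz$ by
\[
z^{(i)}\longmapsto Df\cdot z^{(i)}+P_i\bigl(z^{(1)},\dots,z^{(i-1)}\bigr),\qquad1\le i\le l .
\]
The coefficients of the polynomials $P_i$ are regular on $V\cap f^{-1}(V)$, hence analytic and bounded on $\mathbb D$. Multiply $z^{(1)},z^{(2)},\dots$ in turn by sufficiently high powers of $\pi$. Then $x^{[l]}$ has integral coordinates and all the $P_i$ vanish modulo $\pi$.

So $f^{[l]}$ becomes a self-map $\Phi$ of a unit polydisc whose reduction is an invertible affine map over a finite field. Some iterate of $\Phi$ is congruent to the identity modulo $\pi$. If a map is congruent to the identity modulo $\pi^s$, its $p$-th iterate is so modulo $\pi^{s+1}$. Hence Poonen's theorem applies to an iterate $\Phi^q$.

On each residue class modulo $q$, an equation of $W$ evaluated at $x_n^{[l]}$ is therefore given by a power series convergent on $\ZZ_p$. Such a series vanishes identically or has finitely many zeros.
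\end{proof}

In case (c) of Theorem~\ref{simple}, send $t$ to a transcendental element of $\ZZ_p$ congruent to $\tau$. This embedding of $\QQ(t)$ gives an unramified reduction.

\begin{remark}
For every endomorphism of $\PP^N$ of degree at least $2$ over $\QQ(t)$, condition (c) holds for all $x$ in a suitable congruence class. Indeed, choose $\tau\in\ZZ$ at which $f$ specializes to an endomorphism. This endomorphism has a repelling cycle \cite{BD}, which is defined over a number field. Take a large prime $p$ that splits completely in this field, and let $x$ reduce modulo $(p,t-\tau)$ to a point of the cycle.
\end{remark}

\subsection{Rational maps of the line}

\begin{proposition}
If $X=\PP^1$ and $h_n$ is unbounded, then the orbit has an unramified reduction.
\end{proposition}

\begin{proof}
The degree of $f$ is at least $2$, or else $f$ is an automorphism and any embedding with good reduction will do. In the first case $f$ has infinitely many cycles. Extending $K$, we choose three distinct $K$-rational periodic points whose cycles contain no critical point. Outside a finite set $S$ of places, $f$ has good reduction, the three points remain distinct, and their multipliers are units.

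Suppose that no $x_n$ is congruent to one of the three points at a place outside $S$. Then the cross-ratio of $x_n$ and these points omits $0$, $1$ and $\infty$ outside $S$. By the Riemann--Hurwitz formula its height is bounded, contrary to the hypothesis. So there is a place $\tau\notin S$ at which the specialized orbit ends in a cycle with non-zero multiplier.

Write $f$ and $x$ with coefficients and coordinates that are integral and coprime at $\tau$. They lie in the function field $K_0$ of a curve over a finitely generated field $\kk_0\subset\kk$, and we may assume that $\tau$ is a $\kk_0$-point of this curve. By Cassels' theorem \cite{Ca}, a finitely generated field of characteristic $0$ embeds into some $\QQ_p$ so that finitely many given non-zero elements become units. Apply this to $\kk_0$ and to the non-zero values at $\tau$ of the coefficients, the coordinates, the resultant and the multiplier.

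Extend the embedding to $K_0$ by means of a $\QQ_p$-point of the curve that is transcendental over $\kk_0$ and close to $\tau$. Then $(f,x)$ has the same reduction modulo $p$ as its specialization at $\tau$. This reduction has the required properties.
\end{proof}

This settles case (b) and completes the proof of Theorem~\ref{simple}. It also extends Silverman's theorem to transcendental targets.

\begin{corollary}
Let $f\in K(Y)$ have degree $d\ge2$, and let $h_n$ be unbounded. Let $\phi\in K_v$ be differentially algebraic over $K$, and not an exceptional point of $f$. Then for every $\varepsilon>0$ one has $v(x_n-\phi)\le\varepsilon d^n$ for all large $n$.
\end{corollary}

\begin{proof}
Here $h_n\asymp d^n$. The map $f$ has at most two totally ramified points. So if $f^3$ has multiplicity $d^3$ at a point, that point is exceptional. No iterated preimage of $\phi$ is exceptional, whence $e(\{\phi\})\le(d^3-1)^{1/3}<d$. Apply Theorem~\ref{main} to $Y-\phi$ if $v(\phi)\ge0$, and to $Y-1/\phi$ in the other chart if $v(\phi)<0$.
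\end{proof}

\subsection{Algebraic targets and integral points}

Let $Z\subset X$ be a non-empty closed subscheme defined by forms $G_1,\dots,G_s$ over $K$. Its local height is
\[
\lambda_{Z,v}(y)=\min_i\Bigl(v\bigl(G_i(y)\bigr)-\deg G_i\cdot\min_\nu v(y_\nu)\Bigr).
\]

\begin{corollary}\label{corLS}
Let the orbit be admissible and let $e(Z)<\alpha$. As $n\to\infty$ through the indices with $x_n\notin Z$, one has
\[
\max_v\lambda_{Z,v}(x_n)=o(h_n).
\]
If $Z$ is a hypersurface section, the number of places with $\lambda_{Z,v}(x_n)>0$ tends to infinity. In particular, for every finite set $S$ of places, only finitely many $x_n$ are $S$-integral with respect to $Z$.
\end{corollary}

\begin{proof}
For the first assertion, apply Theorem~\ref{main} with $E=K$ in each chart. If $Z$ is defined by a single form $G$, then $\sum_v\lambda_{Z,v}(x_n)=\deg G\cdot h_n$ by the product formula. The other assertions follow.
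\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BGT} J.~P.~Bell, D.~Ghioca, T.~J.~Tucker, The dynamical Mordell--Lang problem for \'etale maps, \emph{Amer. J. Math.} 132 (2010), 1655--1675.

\bibitem{Survey} R.~Benedetto et al., Current trends and open problems in arithmetic dynamics, \emph{Bull. Amer. Math. Soc.} 56 (2019), 611--685.

\bibitem{BD} J.-Y.~Briend, J.~Duval, Exposants de Liapounoff et distribution des points p\'eriodiques d'un endomorphisme de $\mathbb{CP}^k$, \emph{Acta Math.} 182 (1999), 143--157.

\bibitem{Bu} A.~Buium, \emph{Differential Algebra and Diophantine Geometry}, Hermann, 1994.

\bibitem{BV} A.~Buium, J.~F.~Voloch, Integral points of abelian varieties over function fields of characteristic zero, \emph{Math. Ann.} 297 (1993), 303--307.

\bibitem{CHT} A.~Carney, W.~Hindes, T.~J.~Tucker, Integral points in orbits in characteristic $p$, arXiv:2108.03123.

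\bibitem{Ca} J.~W.~S.~Cassels, An embedding theorem for fields, \emph{Bull. Austral. Math. Soc.} 14 (1976), 193--198.

\bibitem{CC} D.~V.~Chudnovsky, G.~V.~Chudnovsky, Rational approximations to solutions of linear differential equations, \emph{Proc. Nat. Acad. Sci. USA} 80 (1983), 5158--5162.

\bibitem{KS} S.~Kawaguchi, J.~H.~Silverman, Dynamical canonical heights for Jordan blocks, arithmetic degrees of orbits, and nef canonical heights on abelian varieties, \emph{Trans. Amer. Math. Soc.} 368 (2016), 5009--5035.

\bibitem{Ko59} E.~R.~Kolchin, Rational approximation to solutions of algebraic differential equations, \emph{Proc. Amer. Math. Soc.} 10 (1959), 238--244.

\bibitem{Ko73} E.~R.~Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.

\bibitem{LY} A.~Levin, Y.~Yasufuku, Integral points and orbits of endomorphisms on the projective plane, \emph{Trans. Amer. Math. Soc.} 371 (2019).

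\bibitem{M1} Y.~Matsuzawa, Growth of local height functions along orbits of self-morphisms on projective varieties, \emph{Int. Math. Res. Not.} (2023); arXiv:2005.08093.

\bibitem{M2} Y.~Matsuzawa, Existence of arithmetic degrees for generic orbits and dynamical Lang--Siegel problem, arXiv:2407.03097.

\bibitem{OAI} OpenAI, Vojta's conjecture and strong Bombieri--Lang, preprint, December 2026.

\bibitem{Os} C.~F.~Osgood, Sometimes effective Thue--Siegel--Roth--Schmidt--Nevanlinna bounds, or better, \emph{J. Number Theory} 21 (1985), 347--389.

\bibitem{Pe} Peng, The truncated Vojta inequality over function fields, preprint, hexagon:2612.02436 (2026).

\bibitem{Po} B.~Poonen, $p$-adic interpolation of iterates, \emph{Bull. Lond. Math. Soc.} 46 (2014), 525--527.

\bibitem{PS} M.~van der Put, M.~F.~Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{RR} A.~Robinson, P.~Roquette, On the finiteness theorem of Siegel and Mahler concerning Diophantine equations, \emph{J. Number Theory} 7 (1975), 121--176.

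\bibitem{Sa} K.~Sano, Growth rate of ample heights and the dynamical Mordell--Lang conjecture, \emph{Int. J. Number Theory} 14 (2018).

\bibitem{Si} J.~H.~Silverman, Integer points, Diophantine approximation, and iteration of rational maps, \emph{Duke Math. J.} 71 (1993), 793--829.

\bibitem{Ya} Y.~Yasufuku, Integral points and relative sizes of coordinates of orbits in $\PP^N$, \emph{Math. Z.} 279 (2015).

\end{thebibliography}
}

\end{document}
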